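\documentclass[12pt]{article}
\usepackage{amsmath}
\DeclareMathOperator{\sgn}{sgn}

\title{Selection of gravity induced ripples on free granular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the steady surface of a granular pile with equations that contain
both an energy dependent jump length and a mobility threshold, and in which
the jumps are not expanded in gradients. We find an exact ripple, whose
wavelength and height do not depend on the impact energy, and the sharp
condition for its nonlinear stability. For constant jumps, restitution
coefficients up to $5/6$ and piles steep enough for the ripple not to reverse
the slope, we prove that the profile tends to this ripple for every impact
energy. The crater at the top of the pile is also obtained exactly.

{\em Keywords: surface flow, granular materials, ripples}
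\end{abstract}

\section{Introduction}

Continuum descriptions of the flow of grains on a granular surface usually
replace the displacements of the grains by gradient terms (see for example
ref.~\cite{BCRE}). This is harmless if the surface changes little over one
jump, but it can hide patterns whose size is that of the jump itself. Here we
consider a pile fed slowly from a point source, with gravity as the only
driving force, and ask whether its steady surface is straight or rippled.

In the lattice model of ref.~\cite{Alonso}, grains lose energy at each jump
and stop below a threshold. The continuum version of ref.~\cite{Grasselli}
always relaxes to a straight slope. Mulet and Herrmann \cite{MH} then added,
separately, a jump length proportional to the energy and a sharp threshold.
The first gave ripples, and the second gave craters, whose scaling was
estimated numerically. These ripples, however, are those of an undamped
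linear oscillator. Their amplitude is set by the initial energy, and we will
see that any constant term in the jump length destroys them.

In this paper we put both effects into one model and keep the jumps finite.
The straight slope is then replaced by a self-sustained ripple with a selected
wavelength and height. We calculate this ripple, determine when it is stable,
and prove that it is reached from the top of the pile. We also obtain the
exact crater exponents, which differ from those of ref.~\cite{MH}.

Finite jumps are known to be important for ripples driven by wind
\cite{Anderson,Nishimori,Duran}. Mathematically our equations form a relay
system with delay. Stable slow oscillations of other such systems were studied
in ref.~\cite{Fridman}, and solutions with a period of two delays are known
for distributed delay equations \cite{Nakata}. From control theory we borrow
the switching condition for periodic solutions \cite{Tsypkin} and the idea of
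combining quadratic identities in Fourier space \cite{Megretski}.

\section{Modelling finite jumps with a threshold}

We measure energies in units of the weight $mg$ of a grain, so that they are
lengths. Let $h(x)$ be the height of the pile, $\phi=-h'$ its slope, $e(x)$
the kinetic energy of the grains, $U>0$ the threshold and $0<r<1$ the
restitution coefficient. The model is
\begin{equation}
e(x+\ell)=r\,[\,e(x)+h(x)-h(x+\ell)\,],\qquad \ell=\delta+q\,e(x),
\label{eq:energy}
\end{equation}
\begin{equation}
\phi'=\kappa\,\sgn(U-e),
\label{eq:slope}
\end{equation}
where $\kappa>0$, and $\delta,q\ge0$ are not both zero. For $q=0$ and for
$\delta=0$, eq.~(\ref{eq:energy}) reduces to the two energy balances of
ref.~\cite{MH} before their expansion. Eq.~(\ref{eq:slope}) is the threshold
law of ref.~\cite{MH}, where $\kappa=1/\delta$.

It is convenient to define
\begin{equation}
L=\delta+qU,\qquad \phi_*=\frac{(1-r)U}{rL},\qquad
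\mu=r+(1-r)\frac{qU}{L},\qquad \beta=\frac{rq\kappa L}{2}.
\end{equation}
Here $L$ is the jump length at the threshold and $\phi_*$ is the slope of the
straight pile. We have $r\le\mu\le1$, with $\mu=1$ only for $\delta=0$. In
terms of $y=e-U$ and $\psi=\phi-\phi_*$ the model reads exactly
\begin{equation}
y(X)=\mu\,y(x)+r\int_x^X\psi,\qquad X(x)=x+L+q\,y(x),\qquad
\psi'=-\kappa\sgn y .
\label{eq:model}
\end{equation}

Let us first see what is lost by expanding. To first order in $\ell$,
eq.~(\ref{eq:energy}) becomes $\ell y'=-(1-\mu)y+r\ell\psi$, and then
\begin{equation}
\frac{d}{dx}\Big(\kappa|y|+\frac r2\psi^2\Big)=-(1-\mu)\frac{\kappa|y|}{\ell}.
\end{equation}
For $\delta=0$ the quantity in parentheses is conserved and no amplitude is
preferred. For $\delta>0$ it decreases, and no periodic ripple exists. The
same holds for the linear law $\phi'=\Gamma(U-e)$ of
refs.~\cite{Grasselli,MH}, with $\Gamma y^2/2$ in place of $\kappa|y|$.

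With finite jumps the straight slope can be unstable, even if the threshold is
smooth. Take $\delta>0$ and a slope law with linear part $\psi'=-\Gamma y$,
and put $g=r\Gamma L^2>0$. The linear modes $\exp(\lambda x/L)$ satisfy
\begin{equation}
\lambda\,(1-\mu\exp(-\lambda))+g\,\frac{1-\exp(-\lambda)}{\lambda}=0 .
\label{eq:char}
\end{equation}
Roots with $\mathrm{Re}\,\lambda\ge0$ obey $|\lambda|^2\le2g/(1-\mu)$. There
are none for small $g$, since the only small root is
$\lambda\simeq-g/(1-\mu)$. An imaginary root $i\omega$ requires
$\omega\neq0$ and $(g-\omega^2)\exp(i\omega)=g-\mu\omega^2$. So $\omega$ is an
odd multiple of $\pi$ and $g=(1+\mu)\omega^2/2$. At these points
$\mathrm{Re}\,(dg/d\lambda)=(1-\mu)\omega^2/4>0$, and the roots cross to the
right as $g$ increases. Growing modes therefore exist exactly when
\begin{equation}
r\Gamma L^2>(1+\mu)\pi^2/2 ,
\end{equation}
and the first one to appear has wavelength $2L$. A sharp threshold corresponds
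to $\Gamma\to\infty$, far inside the unstable region.

Eqs.~(\ref{eq:model}) are solved one jump at a time. The data are a
continuously differentiable $y$ and a continuous $\psi$ on an interval
$[p,X(p)]$, compatible with the energy equation and its derivative at $x=p$.
We require $\ell>0$ and $X'>0$. The energy equation then fixes $y-r\int\psi$
one jump ahead, while $\psi$ continues linearly with a corner at each zero of
$y$. The continuation is unique as long as these zeros are simple.

A simple zero moves by an amount of the order of the change in $y$. Thus, on a
bounded interval, $y$, $y'$ and $\psi$ depend continuously on the data and the
parameters. If a reference solution has Lipschitz $y'$ and $\psi$, a small
deviation from it grows at most by a bounded factor per jump.

\section{Modelling the ripples}
\label{sec:ripple}

We look for a solution $(y,\psi)=(Y,\Psi)$ of period $2L$ in which each grain
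advances one wavelength in two jumps. We take the triangular wave
\begin{equation}
\Psi(x)=\kappa(L/2-x)\quad(0\le x\le L),\qquad \Psi(x+L)=-\Psi(x),
\label{eq:Psi}
\end{equation}
and assume $\beta<1+\mu$. For $0\le x\le L$ put $u=x-L/2$ and define $v$ by
\begin{equation}
(1+\mu)v+\frac{\beta}{L}v^2=(1+\mu)u-\frac{\beta}{L}u^2+\frac{\beta L}{2}.
\label{eq:circle}
\end{equation}
Both sides have positive derivatives on $[-L/2,L/2]$ and they agree at its
ends. So $u\mapsto v$ is a smooth increasing map of this interval onto itself.
We set
\begin{equation}
Y(x)=\frac{r\kappa}{2(1+\mu)}\Big(\frac{L^2}{2}-u^2-v^2\Big),
\label{eq:Y}
\end{equation}
which is positive for $0<x<L$ and vanishes at both ends. By
eq.~(\ref{eq:circle}), $v=u+qY$. The landing point $F(x)=x+L+qY(x)$ equals
$3L/2+v$ and covers $[L,2L]$ once. On this interval we define $Y$ by
\begin{equation}
Y(F(x))=-Y(x),
\label{eq:flip}
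\end{equation}
and we extend $Y$ periodically. It follows that $F(F(x))=x+2L$.

Direct integration of eq.~(\ref{eq:Psi}) gives
\begin{equation}
r\int_x^{F(x)}\Psi=-(1+\mu)Y(x)
\label{eq:int}
\end{equation}
for $0\le x\le L$. Since $\Psi$ has zero mean, eqs.~(\ref{eq:flip}) and
(\ref{eq:int}) hold for all $x$. Together they are the energy equation, and
the slope equation holds because $Y$ has the correct sign.

Writing $A(x)=\mu+rq\Psi(x)$ and differentiating eq.~(\ref{eq:int}) we get
\begin{equation}
Y'(x)=r\,\frac{\Psi(x)-\Psi(F(x))}{1+A(F(x))},\qquad
Y'(nL)=\frac{s_n\,r\kappa L}{1+\mu-s_n\beta},
\label{eq:Yprime}
\end{equation}
where $s_n=(-1)^n$. So $Y'$ is Lipschitz and the zeros of $Y$ are simple.

We have thus an exact ripple. It consists of parabolic arcs superimposed on
the slope $\phi_*$, with
\begin{equation}
\text{wavelength}=2(\delta+qU),\qquad
\text{crest to trough height}=\frac{\kappa}{4}(\delta+qU)^2 .
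\label{eq:selected}
\end{equation}
The surface descends everywhere if $\phi_*>\kappa L/2$. In that case
eq.~(\ref{eq:Y}) gives $|Y|<U$, so the energy is positive on the whole ripple.

Its stability is governed by the product of $a=A(x)$ and $\bar a=A(F(x))$.
Eq.~(\ref{eq:circle}) gives
\[
(1+a)^2+(1+\bar a)^2=2(1+\mu)^2+2\beta^2 ,
\]
so that $2a\bar a-(a+\bar a+1)^2$ is constant along the ripple. The sum
$a+\bar a$ is smallest, and equal to $2\mu$, at the zeros of $Y$. It is
largest where $a=\bar a$. Hence $a\bar a$ ranges from $\mu^2-\beta^2$ to
$(\sqrt{(1+\mu)^2+\beta^2}-1)^2$, and its largest modulus is
\begin{equation}
\Lambda=\max\Big\{\big(\sqrt{(1+\mu)^2+\beta^2}-1\big)^2,\ \beta^2-\mu^2\Big\}.
\end{equation}
The condition $\Lambda<1$ is equivalent to
\begin{equation}
\beta^2<\min\{\,4-(1+\mu)^2,\ 1+\mu^2\,\}.
\label{eq:stable}
\end{equation}
Let $D=|y-Y|+|y'-Y'|+|\psi-\Psi|$ be the deviation from the ripple. We will
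prove the following.

{\em If $\Lambda<1$, and $D\le\varepsilon$ on one jump interval with
$\varepsilon$ small enough, then the solution exists for all larger $x$, keeps
$D=O(\varepsilon)$, and approaches a translate of the ripple exponentially. If
$\Lambda>1$, there are arbitrarily small perturbations that leave a fixed
neighbourhood of the family of translates.}

Suppose that $D\le\zeta$ up to some point, where $\zeta$ is a small constant.
Then $D=O(\zeta)$ for a few more jumps, and $y$ has exactly one zero $x_n$
near each $nL$. For the zeros beyond the initial interval we write
$s_n\psi(x_n)=\kappa(L/2+b_n)$. The slope equation gives
\begin{equation}
x_{n+1}-x_n=L+\tau_n,\qquad \tau_n=b_n+b_{n+1}.
\label{eq:gap}
\end{equation}
The grain leaving $x_n$ lands at $x_n+L$, where
\[
y(x_n+L)=r\int_{x_n}^{x_n+L}\psi=s_nr\kappa\,[\,Lb_n+O(\tau_n^2)\,].
\]
Since $y(x_{n+1})=0$, this also equals $-\tau_n[Y'((n+1)L)+O(\zeta)]$. With
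eq.~(\ref{eq:Yprime}) we obtain
\begin{equation}
b_{n+1}=[\,\mu+s_n\beta+O(\zeta)\,]\,b_n .
\label{eq:b}
\end{equation}

Next we follow $d=y-Y$ along a grain. The derivative of the energy equation is
\[
y'(X)=r\psi(X)+\frac{\mu y'(x)-r\psi(x)}{1+qy'(x)} .
\]
We subtract from the energy equation and its derivative the same equations for
the ripple. Using $X-F=q\,d(x)$ and the Lipschitz continuity of $Y'$ and
$\Psi$, we find
\begin{align}
d(X)&=\Big[\frac{A(x)}{F'(x)}+O(\zeta)\Big]d(x)+O(P),\label{eq:d}\\
d'(X)&=\Big[\frac{A(x)}{F'(x)^2}+O(\zeta)\Big]d'(x)+O(|d(x)|+P),\label{eq:dp}
\end{align}
where $P$ is the maximum of $|\psi-\Psi|$ on $[x,X]$. Now $F'(x)F'(F(x))=1$.
So over two jumps both $d$ and $d'$ are multiplied by $a\bar a+O(\zeta)$,
apart from the forcing terms.

Let $\Lambda<1$, and fix $\zeta$ so small that all these multipliers, and the
multiplier $\mu^2-\beta^2+O(\zeta)$ of two steps of eq.~(\ref{eq:b}), stay
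below a constant smaller than one in modulus. At the first zero, $b_n$ and
$x_n-nL$ are $O(\varepsilon)$. By eqs.~(\ref{eq:b}) and (\ref{eq:gap}), $b_n$
decays geometrically and $x_n-nL$ remains $O(\varepsilon)$. Hence
$P=O(\varepsilon)$.

Every point is reached by a grain from the initial interval. Eq.~(\ref{eq:d})
therefore gives $d=O(\varepsilon)$, and then eq.~(\ref{eq:dp}) gives
$d'=O(\varepsilon)$. The constants do not depend on how far we have gone. For
$\varepsilon\ll\zeta$ the bound $D=\zeta$ is thus never reached, and the
solution continues for ever.

Moreover $x_n-nL$ tends geometrically to a limit. If we translate the ripple
by this limit, $P$ decays exponentially, and by eqs.~(\ref{eq:d}) and
(\ref{eq:dp}) so do $d$ and $d'$. All the constants can be chosen uniformly
for nearby values of the parameters, also around $q=0$.

Let now $\Lambda>1$, and choose inside the initial interval a point $x_*$
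where $|a\bar a|=\Lambda$. We keep $\psi=\Psi$ there and change $y$ slightly
near $x_*$, so that its zeros and its value at $x_*$ are unchanged but
$d'(x_*)\ne0$. As long as the solution stays close to a translate of the
ripple, eq.~(\ref{eq:b}) gives $b_n=0$, so that $\psi=\Psi$ and this translate
is close to the original ripple. Along the grain starting at $x_*$ we then
have $d=0$, while $|d'|$ grows by a factor $\Lambda+O(\zeta)$ every two jumps.
The solution must therefore move away, which completes the proof.

For constant jumps $\Lambda=r^2$, and the ripple is always stable. For
$\delta=0$ it is never stable. So the constant part of the jump length, which
damps the oscillations of the expanded equations, is needed to stabilize this
ripple.

\section{Modelling the whole pile}

We now start from the source, with the usual conditions $e(0)=e_0>0$ and
$\phi(0)=0$. Finite jumps need data over one jump. We take the surface to be
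flat for $x\le0$, with the energy given there by the solution of
eq.~(\ref{eq:energy})
\begin{equation}
x=\delta\,\frac{\ln(e/e_0)}{\ln r}+q\,\frac{e_0-e}{1-r}.
\label{eq:data}
\end{equation}
Eq.~(\ref{eq:slope}) applies for $x>0$. As in refs.~\cite{Grasselli,MH}, we do
not impose $e\ge0$, and this inequality can fail temporarily after a very
strong impact. The result is the following.

{\em Let $q=0$ and $\phi_*>\kappa\delta/2$. For every $e_0$ and every $r$ the
ripples never die out: the slope passes alternately beyond
$\phi_*\pm\kappa\delta/2$ for ever. If $r\le5/6$, the solution converges
exponentially to a translate of the ripple of section~\ref{sec:ripple}. This
convergence persists for $0\le q<q_0$, where $q_0>0$ depends on $e_0$ and the
other parameters.}

With $\delta=\kappa=1$, all the parameter sets used for the craters of
ref.~\cite{MH} satisfy both inequalities.

We take $q=0$ and units in which $\delta=\kappa=1$. Let $w=(e-U)/r$, and let
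$\sigma=\sgn w$ for $x>0$ and $\sigma=0$ for $x<0$. The energy equation is
\begin{equation}
w(x)=r\,w(x-1)+\int_{x-1}^x\psi .
\label{eq:w}
\end{equation}
Iterating it back to the data $e=e_0r^x$ gives
\begin{equation}
e(x)=e_0r^x+r\int_0^xK(s)\,\phi(x-s)\,ds,\qquad K(s)=r^{\lfloor s\rfloor}.
\label{eq:volterra}
\end{equation}
Since $\phi'=-\sigma$, we have $w''=M-\sigma$ almost everywhere, with
\begin{equation}
M(x)=(\ln r)^2e_0r^{x-1}+(1-r)\sum_{j\ge1}r^{j-1}\sigma(x-j).
\label{eq:M}
\end{equation}
Note that $M>-1$, and that
\begin{equation}
M(x+1)=rM(x)+(1-r)\sigma(x).
\label{eq:Mrec}
\end{equation}

If $e_0>U$, then at first $\phi=-x$, and $e$ decreases until it crosses $U$,
with negative derivative, at a point $x_1$. If $e_0\le U$ we put $x_1=0$. In
both cases $w<0$ just after $x_1$. We call the following zeros
$x_2,x_3,\dots$, and write again $s_n\psi(x_n)=1/2+b_n$. In particular
$b_1=\phi_*+x_1-1/2>0$.

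Suppose that $b_n>0$ and that $s_nM\le1$ beyond $x_n$, and continue the
solution with $\sigma=s_n$. Then $s_nw$ is concave, and by eq.~(\ref{eq:w}) it
is at least $b_n$ at $x_n+1$. So it is positive on $(x_n,x_n+1]$. It
eventually reaches zero because $s_n\psi\to-\infty$, and by concavity this
zero $x_{n+1}$ is simple. Evaluating eq.~(\ref{eq:w}) there, we find
\begin{equation}
b_{n+1}=r\,|w(x_{n+1}-1)|>0,\qquad x_{n+1}-x_n=1+\tau_n,\qquad
\tau_n=b_n+b_{n+1}>0 .
\label{eq:slow}
\end{equation}
This argument applies to $n=1$, because $M>-1$. To apply it to all $n$ it is
enough, by eq.~(\ref{eq:Mrec}), to show that $M\le1$ on $(x_2,x_2+1)$.

Let $k=\lfloor x_2-x_1\rfloor\ge1$. On this interval the first $k$ values of
$\sigma$ in eq.~(\ref{eq:M}) are $-1$, so the second term of $M$ is at most
$2r^k-1$. For the first term, eq.~(\ref{eq:volterra}) at $x_1$ gives
\[
e_0r^{x_1-1}\le\frac{\phi_*+x_1}{1-r}\le\frac{x_2-x_1}{1-r}\le\frac{2k}{1-r}.
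\]
Using $r(\ln r)^2\le(1-r)^2$, the first term is therefore at most
$2k(1-r)r^{k-1}\le2(1-r^k)$. Thus $M\le1$, and eq.~(\ref{eq:slow}) holds for
all $n$. This proves that the ripples persist.

To obtain convergence we show that $\sum\tau_n$ is finite. Let $\sigma_N$ be
equal to $\sigma$ on $[x_2,x_N]$ and zero elsewhere. Since $w$ vanishes at
every $x_n$, we have $\int\sigma_Nw'=0$. By eq.~(\ref{eq:volterra}),
$w'=-K*\sigma_N+O(r^x)$ on $[x_2,x_N]$. Parseval's identity then gives
\begin{equation}
\langle J\rangle=O(1),\qquad
\langle f\rangle\equiv\frac1{2\pi}\int f(\omega)\,|\hat\sigma_N(\omega)|^2d\omega ,
\label{eq:parseval}
\end{equation}
where $O(1)$ means bounded independently of $N$, and $J$ is the real part of
the Fourier transform of $K$:
\begin{equation}
J(\omega)=\frac{1-r}{(1+r)^2}\,\frac{S}{1-\gamma C},\qquad
S=\frac{\sin\omega}{\omega},\quad C=\cos^2\frac\omega2,\quad
\gamma=\frac{4r}{(1+r)^2}<1 .
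\end{equation}

The quantity $\langle\cos\omega s\rangle$ is the autocorrelation of $\sigma_N$
at distance $s$. The zeros are more than one unit apart, so an interval of
length $s\le2$ contains at most two of them. Counting the sign changes gives
\begin{equation}
\langle\cos\omega s\rangle=\sum_{n=2}^{N-1}
\big[\,1+\tau_n-2s+4(s-1-\tau_n)_+\big]+O(1),\qquad 0\le s\le2,
\label{eq:corr}
\end{equation}
where $z_+=\max(z,0)$. We now use
\begin{gather*}
S=\int_0^1\cos\omega s\,ds,\qquad
CS=\frac S2+\frac14\int_0^2\cos\omega s\,ds,\\
2C^2=\frac34+\cos\omega+\frac14\cos2\omega .
\end{gather*}
With $t_n=(1-\tau_n)_+$, the contributions of the $n$th term of
eq.~(\ref{eq:corr}) to $\langle S\rangle$, $\langle CS\rangle$ and
$\langle2C^2\rangle$ are respectively
\[
\tau_n,\qquad \tau_n-\tfrac12+\tfrac12t_n^2,\qquad 2\tau_n-1+t_n .
\]
Hence
\begin{equation}
\langle S+\gamma CS-2\gamma C^2\rangle=
\sum_{n=2}^{N-1}\Big[(1-\gamma)\tau_n+\frac\gamma2(1-t_n)^2\Big]+O(1).
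\label{eq:sum}
\end{equation}

On the other hand, for $r\le5/6$ and all $\omega$,
\begin{equation}
\frac{S}{1-\gamma C}=S+\gamma CS+\frac{\gamma^2C^2S}{1-\gamma C}
\ \ge\ S+\gamma CS-2\gamma C^2 .
\label{eq:ineq}
\end{equation}
To check this we need $-S\le2(1-\gamma C)/\gamma$, that is,
\[
-S\le\frac{(1-r)^2}{2r}+2\sin^2\frac\omega2 .
\]
Now $S$ is negative only for $|\omega|=2\pi j-2z$, with $j\ge1$ and
$0<z<\pi/2$. For such $z$ we have $\cos z\le1-z^2/3\le0.36\,(\pi-z)$, and so
\[
-S=\frac{\sin z\cos z}{\pi j-z}\le0.36\sin z\le2\sin^2z+\frac{0.36^2}{8}.
\]
The last constant is smaller than $1/60$, and $(1-r)^2/2r\ge1/60$ for
$r\le5/6$. This proves eq.~(\ref{eq:ineq}).

Eqs.~(\ref{eq:parseval}), (\ref{eq:sum}) and (\ref{eq:ineq}) together show
that $\sum\tau_n<\infty$. Consequently $b_n\to0$ and $x_n-n$ tends to a limit
$\theta$. Then $\psi(x)-\Psi(x-\theta)\to0$, and the integral of
$|\psi'(x)-\Psi'(x-\theta)|$ over a unit interval also tends to zero. By
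eq.~(\ref{eq:volterra}) and its derivative, $y$ and $y'$ approach the
translated ripple as well. The stability result of section~\ref{sec:ripple}
now applies, and makes the convergence exponential.

Finally, the data (\ref{eq:data}) and the ripple depend continuously on $q$,
and all the zeros above are simple. For small $q$ the solution therefore still
enters, at a finite distance, the neighbourhood where that stability result
holds. This completes the proof.

Some restriction on $r$ is unavoidable in this argument, because for $r$ close
to 1 other ripples exist. Let $\sigma$ be a square wave of half period $T>1$,
positive on $(0,T)$. Let $\psi$ be the corresponding triangular wave of zero
mean, and $w=K*\psi$. Then $w$ is concave on $(0,T)$, and we have a solution
whenever $w(0)=0$, which means
\[
\sum_{k\ {\rm odd}}k^{-2}J(k\pi/T)=0 .
\]
For $T=3/2$ this sum is a positive multiple of $1-5^{-3}+7^{-3}-\dots>0$. Take
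instead $3\pi/T=2\pi-(1-r)$ and let $r\to1$. The values of $J$ with $k=3j$
tend to $-1/[2\pi(1+j^2)]$ and the others to zero, while
$|J(\omega)|\le1/(2\sqrt r\,\omega)$. So the sum becomes negative. It vanishes
in between, giving a second ripple with wavelength close to $3\delta$.

\section{Modelling the crater}

The beginning of the same solution describes the crater. Let $q=0$,
$\phi_*>\kappa\delta/2$ and $e_0>U$, and restore the units. The slope falls to
$-\kappa x_1$ at $x_1$. By eq.~(\ref{eq:slow}) it then rises at the rate
$\kappa$ until it exceeds $\phi_*$. The rim, where $\phi=0$, is therefore at
$2x_1$. Its distance $\Delta x$ from the source and its height $\Delta h$
above the bottom are
\begin{equation}
\Delta x=2x_1,\qquad \Delta h=\frac{\kappa}{4}\,\Delta x^2 .
\label{eq:crater}
\end{equation}
By eq.~(\ref{eq:volterra}), $t=x_1/\delta$ is the unique positive root of
\begin{equation}
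e_0r^t=U+r\kappa\delta^2\int_0^tr^{\lfloor s\rfloor}(t-s)\,ds .
\end{equation}
The integral is $t^2/2$ for $t\le1$ and grows linearly for large $t$. Hence
\begin{equation}
\Delta x\simeq\frac{2\delta}{\ln(1/r)}\Big(\frac{e_0}{U}-1\Big)
\quad(e_0\to U),\qquad
\Delta x\simeq\frac{2\delta\,\ln(e_0/U)}{\ln(1/r)}\quad(e_0\to\infty).
\label{eq:limits}
\end{equation}

Eq.~(\ref{eq:crater}) also holds for the expanded equations integrated in
ref.~\cite{MH}. In those equations $e'=r(\phi-\phi_*)$ at $e=U$, so the energy
cannot return to the threshold before the rim. Since
$e'(0)=-(1-r)e_0/\delta$, the first limit in eq.~(\ref{eq:limits}) holds for
them with $1-r$ in place of $\ln(1/r)$.

In both descriptions, then, the width is linear and the depth is quadratic in
$e_0/U-1$ near the threshold. The exponents quoted in ref.~\cite{MH}, 2 for
the width and 1 for the depth, are these two interchanged. They are
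incompatible with eq.~(\ref{eq:crater}).

\section{Conclusions}

We have shown that finite jumps and a mobility threshold, acting together,
select a gravity induced ripple. Its wavelength is twice the jump length at
the threshold and its height is $\kappa L^2/4$. Eq.~(\ref{eq:stable}) gives
the boundary of its nonlinear stability. For constant jumps, $r\le5/6$ and
$\phi_*>\kappa\delta/2$, the impact energy fixes the crater and the phase of
the ripple, but has no other effect far down the pile.

For $r>5/6$ we have proved persistence but have not identified the final
state, and for large $q$ our result is only local. Stability here refers to
the steady profile followed downhill, and not to an evolution in time. The
slope equation remains phenomenological, and we have not included a spread of
jump lengths at given energy. A comparison with experiments would have to take
these points into account.

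\end{document}
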